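\documentclass[twocolumn,aps,prl,floatfix]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Rigorous bounds on the density of states and rigidity of random lattices with translational invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study vibrations with the dynamical matrix $M=AA^T$, where $A$ is a square random matrix built on a lattice. Simulations and mean-field theory indicate that the density of states of such a lattice does not vanish at zero frequency and that its Young modulus is zero. We prove both properties for nearest neighbor interaction in any dimension. The spectral bounds hold for every square matrix with independent centered Gaussian columns, whatever its size, sparsity and correlations inside a column. The quarter-circle law turns out to be an optimal lower bound for the mean trace of the resolvent at imaginary frequency. The mean fraction of modes below $\omega$ is at least $c\,\omega/\|\langle M\rangle\|^{1/2}$, with a universal constant $c$. The mean Young modulus of a lattice of $N$ particles is at most of order $1/\ln N$, and long plane waves have no finite sound velocity. If regular springs of stiffness $\mu$ are added, the width of the phonon gap and the local stiffness are at most of order $\sqrt\mu$.
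\end{abstract}

\maketitle

A disordered solid with just as many constraints as degrees of freedom vibrates very differently from an elastic body. Packings of spheres at the jamming point are the best known example. Their shear modulus vanishes, and the Debye density of states (DOS) $g(\omega)\propto\omega^{d-1}$ is replaced by a plateau reaching down to $\omega=0$~\cite{OHern,Silbert}. The plateau is usually explained by variational arguments in which bonds are cut or added~\cite{WNW,Yan}. These arguments rest on hypotheses about the spatial structure of the soft modes.

Beltukov and Parshin~\cite{BP} found the same behavior numerically in a simple model. Its dynamical matrix is $M=AA^T$, where $A$ is a random nearest neighbor matrix on a cubic lattice that respects translational invariance. They observed $g(0)\ne0$ and a Young modulus $E\propto1/N$ for $N$ particles. Regular springs of stiffness $\mu$ opened a phonon gap of width $\propto\sqrt\mu$. Later simulations gave $E\propto\sqrt\mu$~\cite{BKP}.

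The analytical theory developed since then is of the mean-field type. Conyuh and Beltukov~\cite{CB} solved a correlated Wishart ensemble, which corresponds to an infinite interaction radius. Babin, Raikov and Beltukov~\cite{BRB} treat general covariances by Dyson equations that neglect nonplanar diagrams. Related models on random graphs were studied by the cavity method~\cite{Benetti}. For a column with seven nonzero elements on a lattice with short loops, no small parameter controls these approximations. Theorems that guarantee a linear number of small singular values are known for full matrices with independent nondegenerate elements~\cite{Szarek,Wei,PF}. They do not cover lattices.

In this paper we prove that the lattice of Ref.~\cite{BP} has a nonvanishing DOS at $\omega=0$, zero rigidity and no sound. To our knowledge none of these properties had been proved at a finite interaction radius. The main observation is that one of the Dyson equations survives at any coordination number as an {\em inequality}. Our bounds on the DOS therefore hold far beyond the cubic lattice. They need no assumption about the eigenvectors, which may be localized or extended.

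Let $A$ be a real $N\times N$ matrix with independent centered Gaussian columns. We call the columns {\em bonds} and write the $j$th one as $D_j^Ta_j$. Here $D_j$ is a fixed matrix and $a_j$ is a vector of independent standard Gaussian numbers. Then
\begin{equation}
u^TMu=\sum_{j=1}^N(a_j\cdot D_ju)^2,\qquad
\langle M\rangle=\sum_jD_j^TD_j .
\label{model}
\end{equation}
Let $\Lambda>0$ be any upper bound for the eigenvalues of $\langle M\rangle$. By $g(\omega)$ we mean the averaged distribution of frequencies, normalized to unity.

For the Wishart ensemble with $\langle A_{ij}^2\rangle=\Lambda/N$ and $N\to\infty$, the DOS is the quarter circle~\cite{MP}
\begin{equation}
g_0(\omega)=\frac{\sqrt{4\Lambda-\omega^2}}{\pi\Lambda},\qquad 0<\omega<2\sqrt\Lambda .
\end{equation}
In the lattice of Ref.~\cite{BP}, taken in $d$ dimensions, $D_ju$ is the list of differences $u_i-u_j$ over the $2d$ neighbors $i$ of site $j$. Every column of $A$ then sums to zero, which is the condition of translational invariance. We have $\langle M\rangle=2M_0$, where $M_0$ is the matrix of the regular lattice with unit springs, and we can take $\Lambda=8d$. Pinned lattices~\cite{BP0}, vector models and models with more distant neighbors also have the form (\ref{model}).

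We prove two bounds on the DOS. For every $N$ and every choice of the matrices $D_j$,
\begin{equation}
\int\frac{g(\omega)\,d\omega}{\omega^2+t}\ge
\int\frac{g_0(\omega)\,d\omega}{\omega^2+t}=\frac{2}{t+\sqrt{t^2+4\Lambda t}}
\label{R1}
\end{equation}
for all $t>0$. The mean fraction $I(\omega)$ of frequencies not exceeding $\omega$ obeys
\begin{equation}
I(\omega)\ge c\,\omega/\sqrt\Lambda,\qquad 0<\omega\le\sqrt\Lambda,
\label{R2}
\end{equation}
with $c=4\cdot10^{-6}$. The Wishart ensemble shows that (\ref{R1}) is optimal in this class, and that (\ref{R2}) is optimal up to the value of $c$.

The left side of (\ref{R1}), multiplied by $2\sqrt t/\pi$, is the DOS at $\omega=0$ broadened by a Lorentzian of width $\sqrt t$. Define $g(0)$ as its lower limit when $N\to\infty$ and then $t\to0$. We obtain
\begin{equation}
g(0)\ge\frac{2}{\pi\sqrt\Lambda}.
\end{equation}
For the simple cubic lattice this gives $g(0)>0.129$. The mean-field value~\cite{CB} in the same units is $0.226$.

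To derive these bounds we first average over a single bond. Let $G=(M+B)^{-1}$ with a fixed positive definite matrix $B$, and let $G_c$ be the same matrix without bond $j$. Drop the index $j$ and put
\begin{equation}
\Gamma=DG_cD^T,\qquad h=\frac1{1+a\cdot\Gamma a}.
\end{equation}
The local compliance $\Gamma$ does not depend on $a$. The Sherman--Morrison formula gives $DG=(1-h\Gamma aa^T)DG_c$, so that
\begin{equation}
\begin{gathered}
\Gamma'\equiv DGD^T=\Gamma-h\Gamma aa^T\Gamma,\\
h=(1-A^TGA)_{jj}.
\end{gathered}
\label{SM}
\end{equation}
A bar will denote the average over $a$ with all other bonds fixed. Our basic quantities are
\begin{equation}
X=\av{h},\qquad Y=\av{\Tr\Gamma'},\qquad T=\av{h\,aa^T}.
\end{equation}

We use the eigenbasis of $\Gamma$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$. In this basis $T$ is diagonal. Writing $h=\int_0^\infty e^{-s(1+a\cdot\Gamma a)}ds$ we find
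\begin{equation}
\begin{gathered}
X=\int_0^\infty w\,ds,\qquad T_i=\int_0^\infty\frac{w\,ds}{1+2s\lambda_i},\\
w(s)=e^{-s}\prod_i(1+2s\lambda_i)^{-1/2}.
\end{gathered}
\label{Lap}
\end{equation}
Put $p_i=\lambda_iT_i$ and $y_i=\lambda_i(1-p_i)$. Then
\begin{equation}
X+\sum_ip_i=1,\qquad Y=\sum_iy_i .
\label{sums}
\end{equation}
By (\ref{Lap}), $T_1\le T_i\le X$ and $p_i\le p_1$. In particular $p_i\le1/2$ for $i\ge2$.

The inequality underlying all our results is
\begin{equation}
K_i\equiv\frac{T_i}{1-\lambda_iT_i}\le X .
\label{key}
\end{equation}
The diagonal matrix $K$ satisfies $T=K(1+\Gamma K)^{-1}$. It is the stiffness of a nonrandom spring that has the same mean effect as the bond, as in effective medium theory~\cite{FTG}.

For $\lambda_i=0$, (\ref{key}) is an equality. Otherwise fix $R=1+\sum_{k\ne i}\lambda_ka_k^2$, and let $X_R$ and $T_R$ be the averages of $h$ and $ha_i^2$ over $a_i$ alone. Put $b^2=R/\lambda_i$. The same integral representation gives $RX_R=bm$, where $m=e^{b^2/2}\int_b^\infty e^{-v^2/2}dv$. A standard Gaussian number conditioned to exceed $b$ has variance $1+b/m-1/m^2$. Hence $m^2+bm\ge1$, which is Birnbaum's inequality~\cite{Birnbaum}. In our notation it reads $RX_R(1+\lambda_iX_R)\ge1$. Therefore
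\begin{equation}
T_R=\frac{1-RX_R}{\lambda_i}\le\frac{X_R}{1+\lambda_iX_R}.
\end{equation}
The right side is concave in $X_R$. Averaging over $R$ gives $T_i\le X/(1+\lambda_iX)$, which is (\ref{key}).

Equation (\ref{key}) implies $p_i\le Xy_i$. Summing over $i$ and using (\ref{sums}), we get
\begin{equation}
X(1+Y)\ge1 .
\label{XY}
\end{equation}
Now average $X\ge1/(1+Y)$ over the other bonds and over $j$. Since $A$ is square, (\ref{SM}) gives $\sum_jh_j=\Tr BG$. By Jensen's inequality,
\begin{equation}
\frac{\Tr B\langle G\rangle}{N}\left(1+\frac{\Tr\langle M\rangle\langle G\rangle}{N}\right)\ge1 .
\label{Dyson}
\end{equation}
For statistically equivalent bonds, the mean-field theory~\cite{CB,BRB} has an equality here. Take $B=t$ and denote the first factor by $x$. Then $x(1+\Lambda x/t)\ge1$, and solving for $x$ proves (\ref{R1}).

The Gaussian law affects only the constant in this bound. Suppose that the law of each $a_j$ dominates $\kappa$ times the standard Gaussian law conditioned on a ball around the origin. Any density bounded from below near the origin has this property for some $\kappa>0$. Both $h$ and $\Tr\Gamma'$ decrease along rays in $a$, so their new averages are at least $\kappa X$ and $\kappa Y$. The same steps give (\ref{R1}) with the right side multiplied by $\kappa$, for $\Lambda\ge\|\sum_jD_j^TD_j\|$.

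The bound (\ref{R2}) does not follow from (\ref{R1}), because the integral could be dominated by modes with $\omega^2\gg t$. To exclude this we follow the spectrum while bonds are added or removed. We keep $B=t$ and allow $A$ to be rectangular. Equations (\ref{SM})--(\ref{XY}) remain valid. Put $\tilde G=(A^TA+t)^{-1}$ and
\begin{equation}
\Xi=tDG_c^2D^T,\quad \Xi'=tDG^2D^T,\quad \xi=h\,a\cdot\Xi a .
\end{equation}
Since $0\le\Xi\le\Gamma$, we have $0\le\xi\le1$. Removal of bond $j$ raises $t\Tr G$ by $\xi$. The difference $t\Tr\tilde G-t\Tr G$ is the number of columns minus $N$, so the removal lowers $t\Tr\tilde G$ by $1-\xi$. Addition of an independent copy $D^Ta'$ of the bond lowers $t\Tr G$ by
\begin{equation}
\xi'=a'\cdot\Xi'a'/V,\qquad V=1+a'\cdot\Gamma'a'.
\end{equation}
Differentiating $h=t\tilde G_{jj}$ with respect to $t$ gives $h(1-\xi)=t^2(\tilde G^2)_{jj}$. We define
\begin{equation}
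X_2=\av{h(1-\xi)},\qquad Y_2=\av{\Tr\Xi'} .
\end{equation}
The two estimates we need are
\begin{align}
\eta\equiv1-\av{\xi}&\ge\frac16-\frac{Y_2}{1+Y},\label{rem}\\
\av{\xi'}&\ge\frac1{8\pi}\Big(1-\frac{8X_2}{X}\Big),\label{add}
\end{align}
where the bar now includes the average over $a'$.

To prove them write $\Xi_{ii}=\theta_i\lambda_i$ with $0\le\theta_i\le1$, and put $S=1+\sum_{k\ge2}\lambda_k$. Let $r_i$ be the $i$th column of $1-h\Gamma aa^T$, so that $\Xi'=\sum_{ik}\Xi_{ik}r_ir_k^T$. The terms with $i\ne k$ drop out of all the averages above, since they are odd under $(a_i,a_i')\to(-a_i,-a_i')$. In particular
\begin{equation}
\eta=X+\sum_i(1-\theta_i)p_i,\qquad
Y_2=\sum_i\theta_i\lambda_i\av{|r_i|^2}.
\label{eta}
\end{equation}

We begin with (\ref{rem}). The $i$th component of $r_i$ is $Rh$, with $R$ as before. Gaussian integration by parts in $a_i$ shows that $T_R$ equals the average over $a_i$ of $h-2\lambda_ia_i^2h^2=2Rh^2-h$. As $T_R\ge0$, we get $\av{(Rh)^2}\ge\av{Rh}/2=(1-p_i)/2$. Thus $Y_2\ge\frac12\sum_i\theta_iy_i$, and it is enough to show that
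\begin{equation}
\sum_i\theta_iy_i\ge(1+Y)(1-6\eta)/3 .
\label{aux}
\end{equation}

Suppose first that $p_1\le1/2$. Then $\Tr\Gamma\le2Y$, and the Cauchy--Schwarz inequality gives
\[
T_i\ge\frac1{\av{a_i^2/h}}=\frac1{1+\Tr\Gamma+2\lambda_i}\ge\frac1{6(1+Y)} .
\]
Hence $y_i\le6(1+Y)p_i$. Together with (\ref{XY}) and (\ref{eta}) this yields $1+\sum_i(1-\theta_i)y_i\le6(1+Y)\eta$. The nonnegative sum in (\ref{aux}) is therefore at least $(1+Y)(1-6\eta)$, which suffices.

If $p_1>1/2$, then $\theta_1\ge1-2\eta$ by (\ref{eta}). Also
\[
y_1=\lambda_1\Big(X+\sum_{k\ge2}\lambda_kT_k\Big)\ge p_1S\ge\frac{1+Y-y_1}{2}.
\]
So $y_1\ge(1+Y)/3$, and the first term of the sum already gives (\ref{aux}).

We turn to (\ref{add}). The number $V-1$ is the minimum over $\gamma$ of $(a'-\gamma a)\cdot\Gamma(a'-\gamma a)+\gamma^2$. The choice $\gamma=a_1'/a_1$ gives
\[
a_1^2V\le a_1^2+a_1'^2+\sum_{l\ge2}\lambda_l(a_1a_l'-a_1'a_l)^2 .
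\]
For $k\ge2$ it follows that $\av{a_1^2a_k'^2V}\le2S+2\lambda_k\le4S$. On the other hand,
\[
\av{|a_1|a_k'(a'\cdot r_k)}=\av{|a_1|(1-h\lambda_ka_k^2)}\ge\sqrt{2/\pi}\,(1-p_k),
\]
because both factors increase with $|a_1|$. Since $p_k\le1/2$, the Cauchy--Schwarz inequality gives $\av{(a'\cdot r_k)^2/V}\ge1/(8\pi S)$. Thus
\begin{equation}
\av{\xi'}\ge\frac{\sigma}{8\pi},\qquad \sigma=\frac1S\sum_{k\ge2}\theta_k\lambda_k .
\label{sig}
\end{equation}
To bound $\sigma$ put $f(s)=s/(1+2sS)$. We have
\[
X_2=\!\int_0^\infty\!\! sw\Big[1+\sum_i\frac{(1-\theta_i)\lambda_i}{1+2s\lambda_i}\Big]ds
\ge S(1-\sigma)\!\int_0^\infty\!\! fw\,ds .
\]
From $-w'/w\le S+1/(2s)$ we get
\[
(fw)'\ge w\big[(1-2Sf)^2-\tfrac12\big]\ge w\big[\tfrac12-4Sf\big].
\]
The left side integrates to zero, so $\int fw\,ds\ge X/(8S)$. Hence $1-\sigma\le8X_2/X$, and (\ref{sig}) gives (\ref{add}).

Now we can count the modes. Fix $\omega\le\sqrt\Lambda$ and set
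\[
\tau=0.01,\quad t=\tau\omega^2,\quad x_*=\sqrt{t/\Lambda},\quad \delta=0.01\,x_* .
\]
We may assume that $I(\omega)\le0.001\,x_*$, since otherwise (\ref{R2}) holds. Let $P$ and $\tilde P$ project on the eigenvalues not exceeding $\omega^2$ of $AA^T$ and $A^TA$. Splitting the spectrum at $\omega^2$ gives
\begin{equation}
X_2\le\av{\tilde P_{jj}}+\tau X,\qquad
Y_2\le t^{-1}\av{\Tr DPD^T}+\tau Y .
\label{split}
\end{equation}
By (\ref{XY}), each bond of the original matrix has $X\ge x_*$ (first type) or $1+Y\ge1/x_*$ (second type). These conditions on bond $j$ do not involve $a_j$. At least one type has a mean fraction of $1/2$ or more.

We modify $A$ in $k=\lceil\delta N\rceil$ steps, each time choosing $j\in\{1,\dots,N\}$ uniformly and independently. A step adds or removes at most one column. By interlacing, $\langle\Tr P\rangle$ and $\langle\Tr\tilde P\rangle$ are at most $(I+\delta)N\le0.011\,x_*N$ before each step.

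If the first type prevails, we add an independent copy of bond $j$. Additions decrease every $\Gamma$, so they preserve the condition $X\ge x_*$. Apply (\ref{add}) and (\ref{split}) to bonds of the first type, and $\xi'\ge0$ to the rest. The mean decrease of $t\Tr G$ per step is at least
\[
\frac1{8\pi}\Big[\frac{1-8\tau}{2}-8\cdot0.011\Big]>0.014 .
\]
If the second type prevails, we remove bond $j$, unless it is already absent. Removals increase $G$, so they preserve the condition $1+Y\ge1/x_*$. Apply (\ref{rem}), (\ref{split}) and $\sum_j\Tr D_jPD_j^T\le\Lambda\Tr P$. The mean decrease of $t\Tr\tilde G$ per step is at least
\[
\Big(\frac12-\delta\Big)\Big(\frac16-\tau\Big)-0.011\,\frac{\Lambda x_*^2}{t}>0.014 .
\]

In both cases interlacing bounds the total decrease by the sum of the $k$ largest numbers $t/(\omega_i^2+t)$ of the original matrix. The mean of this sum is at most $NI(\omega)+\tau k$. Therefore $I(\omega)\ge0.004\,k/N\ge0.004\,\delta$, which is (\ref{R2}).

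Large individual samples obey the same bound. Replacing one column changes the number of modes below $\omega$ by at most one. By the bounded differences inequality~\cite{McD}, their fraction deviates from $I(\omega)$ by more than $\varepsilon$ with probability at most $2e^{-2N\varepsilon^2}$.

An abundance of soft modes does not by itself imply zero rigidity, since the modes might not couple to a uniform strain. So consider a cubic sample with $N=L^d$ particles, $L\ge3$, and the dynamical matrix $AA^T+\mu M_0$. Stretch it by a unit strain along one axis. The affine part of $D_ju$ is a vector $e_j$ with entries $\pm1$ for the neighbors along this axis and zeros elsewhere, so $|e_j|^2\le2$. The Young modulus is $E=N^{-1}\min_{\varphi\in\Phi}U$, where $\varphi$ is the non-affine displacement and
\begin{equation}
U=\sum_j\Big[\big(a_j\cdot(e_j+D_j\varphi)\big)^2+\frac\mu2|e_j+D_j\varphi|^2\Big].
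\label{U}
\end{equation}

The space $\Phi$ specifies the boundary conditions. For a {\em periodic} sample it consists of all periodic fields with zero mean. For {\em free ends} we cut the links between the two end faces and require in addition that $\varphi$ have equal means on these faces. Then $E=(1-1/L)^2L/\Delta L$, where $\Delta L$ is the mean extension under unit forces on the end particles. The ratio $L/\Delta L$ is the modulus used in Ref.~\cite{BP}. For a {\em clamped} sample, $\varphi$ vanishes on the surface sites and outside. In all three cases $\sum_je_j\cdot D_j\varphi=0$.

The affine field $\varphi=0$ gives a mean modulus of about $2+\mu$. We show that relaxation cancels the whole random part of it. At $\mu=0$, for periodic samples and for free ends,
\begin{equation}
\langle E\rangle\le\frac{32d}{\ln(N/2)} .
\label{R3}
\end{equation}
For periodic samples the limits can also be taken in the opposite order:
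\begin{equation}
\lim_{\mu\to0}\,\limsup_{N\to\infty}\,\langle E\rangle=0 .
\label{R4}
\end{equation}

The proof uses a differential inequality in an auxiliary density, a device familiar from percolation theory~\cite{AB}. Let $\mu>0$. We {\em lock} each bond independently with probability $\delta$, now a free parameter, by imposing $D_j\varphi=0$. Put $\mathcal E(\delta)=\langle\min U\rangle/N-\mu$. This function is nondecreasing. It never exceeds 2, because $\varphi=0$ remains admissible. We show that it would grow beyond this limit unless $\mathcal E(0)$ is small.

Let $G$ now be the inverse of the quadratic part of $U$ on the admissible fields, and let $G_0$ be the same inverse for the $\mu$ term alone. Equations (\ref{SM})--(\ref{key}) apply unchanged, with $h_j=1$ for a locked bond. By (\ref{SM}),
\begin{equation}
x(\delta)\equiv\frac1N\sum_j\langle h_j\rangle=\frac1N\big\langle\Tr(1+A^TG_0A)^{-1}\big\rangle .
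\label{x}
\end{equation}
A lock changes $G_0$ by a matrix of rank at most $2d$. Hence
\begin{equation}
x(\delta)\le\rho\equiv x_0+2d\,\delta,\qquad x_0=x(0).
\label{count}
\end{equation}

Take an unlocked bond $j$, and let $U_c$ be the energy without the term containing $a=a_j$. Let $F$ be the value of $e+D\varphi$ at the minimum of $U_c$. Restoring the bond raises the minimum by $h(a\cdot F)^2$, and at the new minimum $a\cdot(e+D\varphi)=h\,a\cdot F$. Thus $\av{\min U}=\min U_c+F\cdot TF$. This is also the minimum of the function
\[
W(\varphi)=U_c(\varphi)+(e+D\varphi)\cdot K(e+D\varphi),
\]
attained where $e+D\varphi=z\equiv(1+\Gamma K)^{-1}F$. Note that $Kz=TF$.

Let $\varphi_*$ minimize $U_c$ under the extra condition $D\varphi=0$. With bond $j$ locked, the minimum of $U$ averaged over $a$ is $U_c(\varphi_*)+|e|^2$. This is at least $W(\varphi_*)$, since $K\le1$. Expanding $W$ around its minimum, we see that the lock raises the averaged energy by
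\begin{equation}
\Delta\ge(z-e)\cdot K(z-e).
\end{equation}
Write $e\cdot TF=e\cdot Ke+e\cdot K(z-e)$. The Cauchy--Schwarz inequality and (\ref{key}) give
\begin{equation}
e\cdot TF\le2X+\sqrt{2X\Delta}.
\label{flux}
\end{equation}

At the minimum, $U$ is stationary under rescaling of $\varphi$. Therefore
\[
\min U=\sum_j(a_j\cdot e_j)\,a_j\cdot(e_j+D_j\varphi)+\frac\mu2\sum_j|e_j|^2 .
\]
The last term is at most $\mu N$. The average over $a_j$ of the $j$th term in the first sum is $e\cdot TF$ for an unlocked bond, and at most 2 for a locked one. We also have
\[
x=\delta+\frac{1-\delta}N\sum_j\langle X_j\rangle,\qquad
\frac{d\mathcal E}{d\delta}=\frac1N\sum_j\langle\Delta_j\rangle ,
\]
where $X_j$ and $\Delta_j$ are evaluated with bond $j$ unlocked. Summing (\ref{flux}) and using the Cauchy--Schwarz inequality and (\ref{count}), we arrive at
\begin{equation}
\mathcal E\le2\rho+\sqrt{2\rho\,\frac{d\mathcal E}{d\delta}} .
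\label{diff}
\end{equation}

Put $\mathcal E_0=\mathcal E(0)$ and suppose that $\mathcal E_0>4\sqrt{x_0}$. In the range $x_0\le\rho\le\mathcal E_0/4$ we have $\delta<1$ and $\mathcal E-2\rho\ge\mathcal E/2$. There (\ref{diff}) gives $\mathcal E^{-2}d\mathcal E/d\delta\ge1/(8\rho)$. Integration over this range yields
\[
\frac1{\mathcal E_0}\ge\frac1{16d}\ln\frac{\mathcal E_0}{4x_0}\ge\frac{\ln(1/x_0)}{32d}.
\]
The inequality between the outer terms also holds if $0<\mathcal E_0\le4\sqrt{x_0}$, because $\sqrt x\ln(1/x)<1$. So in every case
\begin{equation}
\langle E\rangle\le\mu+\frac{32d}{\ln(1/x_0)} .
\label{Emu}
\end{equation}

It remains to let $\mu\to0$ at fixed $N$. Almost surely $A^T$ annihilates only constant fields. Indeed, this is true when $a_j\cdot D_j\varphi$ is the difference along the edge of a spanning tree leading from $j$ toward the root. The corresponding minor is then a nonzero polynomial in the $a_j$, and it vanishes with probability zero. Thus $A^T$ is injective on $\Phi$, and (\ref{x}) gives $x_0\to1-\dim\Phi/N$. This limit is $1/N$ for the periodic sample and $2/N$ for free ends. Since $E$ increases with $\mu$, we obtain (\ref{R3}).

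For a clamped cube of side $\ell>2d$ the limit is at most $2d/\ell$. Hence for every $\varepsilon>0$ there is an $\ell$ such that the clamped modulus has $\langle E\rangle\le\varepsilon$ for all sufficiently small $\mu>0$. Fill a periodic sample with such cubes, leaving out a fraction of at most $d\ell/L$ of the sites. The sum of their minimizing fields is an admissible trial field, and each of them affects only the bonds of its own cube. So $\langle E\rangle\le\varepsilon+(2+\mu)d\ell/L$, which proves (\ref{R4}).

The same construction rules out sound at $\mu=0$. Let $u^0_j=e^{i\mathbf q\cdot\mathbf r_j}$ be a plane wave in the periodic sample, with $q=|\mathbf q|\ne0$. Let $\Pi$ project on the modes with $\omega>vq$. We claim that for every velocity $v>0$, uniformly in $L$,
\begin{equation}
N^{-1}\langle\|\Pi u^0\|^2\rangle\to0\qquad\text{as } q\to0 .
\label{R5}
\end{equation}
In other words, no acoustic branch carries a finite part of the weight of a long wave.

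To see this, fix $\varepsilon$, $\ell$ and an auxiliary $\mu>0$ as above. Let $\chi_Q^\alpha$ be the minimizing field of cube $Q$ for a strain along axis $\alpha$. It has a finite second moment because $\mu>0$. Let $\mathbf r_Q$ be the center of $Q$ and put
\[
u=u^0+i\sum_{Q,\alpha}q_\alpha e^{i\mathbf q\cdot\mathbf r_Q}\chi_Q^\alpha .
\]
Then $\langle\|u-u^0\|^2\rangle/N=O(q^2)$. For $j\in Q$ we have
\[
D_ju=ie^{i\mathbf q\cdot\mathbf r_Q}\sum_\alpha q_\alpha(e_j^\alpha+D_j\chi_Q^\alpha)+O(\ell q^2),
\]
with a nonrandom remainder. Consequently
\[
N^{-1}\langle\|A^Tu\|^2\rangle\le q^2\big[2d\,\varepsilon+O(\ell^2q^2)+O(\ell/L)\big],
\]
where $L\ge2\pi/q$. Since $\|\Pi u^0\|\le\|u-u^0\|+\|A^Tu\|/(vq)$, the upper limit in (\ref{R5}) is at most $4d\,\varepsilon/v^2$. As $\varepsilon$ is arbitrary, (\ref{R5}) follows.

Finally, consider the periodic lattice at finite $\mu$. The regular springs raise each $\omega_i^2$ by at most $4d\mu$. By (\ref{R2}), the integrated DOS of $AA^T+\mu M_0$ satisfies
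\begin{equation}
I_\mu(\omega)\ge\frac{c\,\omega}{4\sqrt d},\qquad 8d\mu\le\omega^2\le8d .
\end{equation}
So the phonon gap, the range in which the plateau is depleted, has a width of at most order $\sqrt\mu$. This is the scaling observed in Ref.~\cite{BP}.

The square root also bounds the local stiffness. Let $C=N^{-1}\langle\Tr M_0(AA^T+\mu M_0)^{-1}\rangle$, with the uniform translation excluded. This is $d$ times the mean compliance between neighboring particles. A large regular lattice with modulus $E$ has $1/C=E$. Putting $B=\mu M_0+t$ in (\ref{Dyson}) and letting $t\to0$, we find $(\mu C+1/N)(1+2C)\ge1$. Therefore
\begin{equation}
\limsup_{N\to\infty}\frac1C\le\frac{\mu+\sqrt{\mu^2+8\mu}}{2}.
\end{equation}
The right side behaves as $\sqrt{2\mu}$ at small $\mu$. It is exactly the stiffness that the Dyson equations of Ref.~\cite{BRB} give for this model. Locally, the lattice is at least as soft as its mean-field approximation.

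In conclusion, the DOS at zero frequency is nonzero for every matrix $AA^T$ in which $A$ is square and has independent centered Gaussian columns. The quarter-circle law is the extreme case, and the number of modes grows at least linearly with frequency on every scale. For the lattice with translational invariance we have also proved that the Young modulus vanishes in either order of the limits $N\to\infty$ and $\mu\to0$, and that there is no sound.

Our spectral bounds are one-sided and concern the broadened and the integrated DOS, so they do not decide whether $g(\omega)$ stays finite as $\omega\to0$. The logarithmic rate in (\ref{R3}) is much slower than the one seen in simulations. The laws $E\propto1/N$ and $E\propto\sqrt\mu$ for the macroscopic modulus remain to be proved.

\end{document}
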